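\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb{C}}
\newcommand\mo{\mathcal{O}}
\newcommand\mM{\mathfrak{M}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\send{\mathcal{E}nd}
\newcommand\shom{\mathcal{H}om}
\begin{document}
\title[Eigenvalue problems and difference equations]{The multiplicative eigenvalue problem and difference equations at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We show that the eigenvalue problem for products of unitary matrices is equivalent to a problem about complex matrices with the same eigenvalues, in which one polynomial identity takes the place of unitarity. This follows from a sharp form of the quantum saturation theorem: if a space of genus zero conformal blocks for $\SL_r$ is nonzero after some dilation, then one explicitly given block is nonzero before dilation.

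\subsection{Eigenvalue problems}
Given conjugacy classes of unitary matrices, one asks whether they have representatives whose product is the identity. Agnihotri and Woodward \cite{AW} and Belkale \cite{B1} answered this by linear inequalities indexed by nonzero Gromov--Witten numbers of Grassmannians. Belkale \cite{B2} then made the answer recursive, and proved quantum saturation.

For sums of Hermitian matrices with integer eigenvalues there is also a purely algebraic counterpart, the problem of invariant factors of a product of matrices over a discrete valuation ring (see \cite{Ful}). In the multiplicative case, one does not get such a counterpart by dropping unitarity. That leads to the Deligne--Simpson problem \cite{CB2}, which is solvable far more often. In rank two, for instance, any three nonscalar semisimple classes whose determinants multiply to $1$ have complex representatives with product $I$. We supply the missing equation.

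\subsection{The main results}
Fix an integer $\ell\geq 2$, put $q=\exp(2\pi i/\ell)$, and fix $z_1,\dots,z_m\in\C^*$ with distinct $\ell$th powers. No generality is assumed of the $z_j$.

\begin{theorem}\label{main}
Let $C_0,\dots,C_{m+1}$ be conjugacy classes in $\GL_r(\C)$ of matrices whose $\ell$th power is $I$. The following are equivalent:
\begin{enumerate}
\item There are unitary matrices $U_j\in C_j$ with $U_0U_1\cdots U_{m+1}=I$.
\item There are matrices $B_j\in C_j$ with $B_0B_1\cdots B_{m+1}=I$ such that
\begin{equation}\label{A}
A(z)=\frac{z-z_1B_1}{z-z_1}\cdots\frac{z-z_mB_m}{z-z_m}\;B_{m+1}
\end{equation}
satisfies
\begin{equation}\label{flat}
A(z)A(qz)\cdots A(q^{\ell-1}z)=I.
\end{equation}
\end{enumerate}
When these hold, the solutions of (2) form a smooth irreducible affine variety of dimension $\frac12\sum_j\dim C_j$, which has points over $\mathbb{Q}(q,z_1,\dots,z_m)$. Its quotient stack by conjugation is a dense open substack of the stack of semistable parabolic bundles attached to the $C_j$.
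\end{theorem}

The solvable tuples of classes form a rational polytope, so the classes of finite order determine the whole problem. For three classes take $m=1$, $z_1=1$, $P=B_0^{-1}$ and $Q=B_2$. The theorem then reads as follows.

\begin{corollary}
Prescribe conjugacy classes of order dividing $\ell$ for $P$, $Q$ and $PQ^{-1}$. They are realized by unitary matrices if and only if they are realized by complex matrices satisfying
$$(P-zQ)(P-qzQ)\cdots(P-q^{\ell-1}zQ)=(1-z^\ell)I.$$
\end{corollary}

We deduce Theorem \ref{main} from Theorem \ref{split}, which computes the splitting type of a general parabolic bundle after pullback by $z\mapsto z^\ell$ and modification along its flags. Section \ref{apps} gives the consequences for Gromov--Witten numbers and conformal blocks.

All of this concerns type $A$. We do not settle the larger questions in the subject, namely the saturation conjecture of Kapovich and Millson \cite{KM} for the exceptional simply laced groups, and its analogues for fusion rules in other types. Section \ref{last} shows where our argument stops.

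\subsection{An overview of the methods}
Belkale's proof of quantum saturation studies homomorphisms between two general parabolic bundles. Deforming one of them shows that each homomorphism composes to zero with each dual obstruction class, and this starts an induction. Here the corresponding bundle is fixed and very special, so that relation is not available.

We recover it as follows. A parabolic bundle gives a vector bundle $E$ on the covering line, together with a $q$-difference operator $\sigma$ of order $\ell$. A section of $E(-1)$ and a dual obstruction class give an endomorphism $\varphi$ of $E$ of rank one. A tangent space calculation shows that, at a general point, $(1+t\varphi)\sigma$ has order $\ell$ for \emph{all} $t$. Its powers therefore have bounded degree in $t$, and for $\varphi$ of rank one this forces the relation we need.

\subsection{Conventions}
We work over $\C$.
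\begin{enumerate}
\item $Y$ and $X$ are projective lines with coordinates $z$ and $x=z^\ell$, and $\pi:Y\to X$ is the covering. Put $x_j=z_j^\ell$.
\item $\sigma$ acts on $\C(z)$ by $f(z)\mapsto f(qz)$.
\item $\Sigma\subset Y$ is the set of all points $q^az_j$.
\item $Z(r,d)$ is the evenly split bundle on $Y$ of rank $r$ and degree $d$: the degrees of its line summands differ by at most one.
\end{enumerate}

\section{Formulation of the main result}
\subsection{Parabolic bundles}
Let $W$ be a vector bundle of rank $r$ on $Y$, equivariant for $z\mapsto qz$. Its space $M$ of rational sections has a semilinear operator $\sigma$ with $\sigma^\ell=1$, which carries sections regular at $qp$ to sections regular at $p$. This identifies the fibres of $W$ at all points over $x_j$. By a \emph{parabolic bundle} we mean such a $W$ with a filtration
$$F_j^0\supseteq F_j^1\supseteq\dots\supseteq F_j^\ell=0$$
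of that common fibre $F_j^0$, for each $j=1,\dots,m$. Put
$$d(W)=\deg W+\sum_{j=1}^m\sum_{a=1}^{\ell-1}\dim F_j^a .$$
For $0\le a<\ell$ let $r_{j,a}=\dim F_j^a/F_j^{a+1}$. Let $r_{0,a}$ be the multiplicity of the eigenvalue $q^{-a}$ of $\sigma$ on the fibre at $0$, and let $r_{m+1,a}$ be that of $q^a$ on the fibre at $\infty$. These numbers and $d(W)$ are the \emph{type} of $W$.

Taking invariants identifies these objects with the usual parabolic bundles on $X$ with marked points $0,x_1,\dots,x_m,\infty$ (see \cite{Bis}). The weight $a/\ell$ has multiplicity $r_{j,a}$ at the $j$th point, and the parabolic degree is $d(W)/\ell$. Subbundles correspond to $\sigma$-stable subspaces of $M$. Subbundles and quotients always carry the induced filtrations.

We use two standard facts. First, the stack $\mM$ of parabolic bundles of a given type, if nonempty, is smooth and irreducible of dimension
\begin{equation}\label{dim}
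\dim\mM=\sum_{j=0}^{m+1}\ \sum_{a<b}r_{j,a}r_{j,b}\ -\ r^2 .
\end{equation}
Its tangent space at $W$ is $H^1(X,\send(W))$, where $\send(W)$ is the vector bundle on $X$ of invariant endomorphisms preserving the filtrations. Semistability is an open condition.

Second, the theorem of Mehta and Seshadri \cite{MS} (for genus zero see \cite{Sim,B1}) says the following. Let $C_j$ have the eigenvalue $q^a$ with multiplicity $r_{j,a}$. Then condition (1) of Theorem \ref{main} holds if and only if there is a semistable parabolic bundle with these multiplicities and with $d=0$.

\subsection{The bundle $E(W)$}
Define $E(W)=E(W;z_1,\dots,z_m)$ to be the sheaf of rational sections of $W$ that are regular off $\Sigma$ and have, at $q^az_j$ for $1\le a\le \ell$, at most a simple pole with polar part in $F_j^a$. It is a vector bundle on $Y$ of degree $d(W)$, and it is not equivariant. The construction works in families. For a subbundle $W'$ it gives an exact sequence of vector bundles
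\begin{equation}\label{exact}
0\to E(W')\to E(W)\to E(W/W')\to0 .
\end{equation}

\subsection{Difference operators}
We can recover $W$ from $E=E(W)$ and $\sigma$. Let $R$ be a finitely generated $\C$-algebra and $E$ a vector bundle on $Y_R$. Let $\sigma$ be an $R$-linear equivariant structure on the restriction of $E$ to the complement of $\Sigma$, with $\sigma^\ell=1$. Transport by $\sigma^a$ gives another extension $\sigma^aE$ of this restriction across $\Sigma$. Consider the conditions
\begin{enumerate}
\item[(i)] near $q^az_j$, for $1\le a\le\ell-1$, we have $\sigma E\subseteq E$, with quotient locally free over $R$ of rank $r_{j,a}$;
\item[(ii)] near $z_j$ we have $(z-z_j)\sigma E\subseteq E$, with quotient locally free over $R$ of rank $r_{j,0}$.
\end{enumerate}

\begin{lemma}\label{dict}
The construction $W\mapsto(E(W),\sigma)$ is an equivalence between families of parabolic bundles over $R$ with multiplicities $r_{j,a}$ at the points $x_j$, and pairs $(E,\sigma)$ satisfying (i) and (ii). The quotients in (i) and (ii) are scheme-theoretically supported at the points named.
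\end{lemma}
\begin{proof}
For $E=E(W)$, the sheaf $\sigma E$ allows polar parts in $F_j^{a+1}$ at $q^az_j$, for $0\le a\le\ell-1$. So (i) and (ii) hold, with quotients $F_j^a/F_j^{a+1}$.

Conversely, apply $\sigma^a$ to condition (i) at $q^az_j$, and use (ii) and $\sigma^\ell=1$. Near $z_j$ we obtain
$$E=\sigma^\ell E\subseteq\sigma^{\ell-1}E\subseteq\dots\subseteq\sigma E\subseteq(z-z_j)^{-1}E,$$
with successive quotients locally free over $R$. Let $W$ be the bundle equal to $E$ off $\Sigma$ and to $\sigma^{-a}E$ near $q^az_j$. It is equivariant. Define $F_j^a$ to be $\sigma^aE/E$, inside the fibre $(z-z_j)^{-1}E/E$ of $W$ at $z_j$. Then $E(W)=E$, and the two constructions are mutually inverse.
\end{proof}

\subsection{Statement of the main result}
\begin{theorem}\label{split}
Fix a type, and points $z_1,\dots,z_m$ as above. For $W$ in a dense open substack of $\mM$ the following holds. If $G_1,\dots,G_h$ are the Harder--Narasimhan factors of $W$, then
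$$E(W)\cong\bigoplus_{u=1}^h Z\bigl(\rk G_u,\,d(G_u)\bigr).$$
In particular, if $\mM$ contains a semistable bundle with $d=0$, then $E(W)$ is trivial for general $W$.
\end{theorem}
The proof occupies Sections \ref{tangent}--\ref{proof}.

\section{First applications of Theorem \ref{split}}\label{apps}
\subsection{Proof of Theorem \ref{main}}
Let $\mM$ be the stack for the multiplicities of the $C_j$ and $d=0$. For $0\le i\le m$ put
$$E_i(W)=E(W;q^{-1}z_1,\dots,q^{-1}z_i,z_{i+1},\dots,z_m).$$
With $E=E_0(W)$, the bundle $E_i(W)$ agrees with $\sigma E$ over $x_1,\dots,x_i$ and with $E$ elsewhere. In particular $E_m(W)=\sigma E$. Let $\mM^\circ\subseteq\mM$ be the open substack on which all the $E_i(W)$ are trivial.

Points of $\mM^\circ$ are semistable, since by \eqref{exact} each $d(W')$ is the degree of a subbundle of a trivial bundle. Conversely, if $\mM$ has a semistable point, then Theorem \ref{split}, applied to these $m+1$ choices of points, shows that $\mM^\circ\neq\emptyset$. By Mehta--Seshadri, condition (1) is therefore equivalent to $\mM^\circ\ne\emptyset$.

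We now identify the scheme of solutions of (2) with the $\GL_r$-torsor over $\mM^\circ$ of bases of $H^0(Y,E)$. The following constructions are valid over any base ring $R$.

Let $W$ be in $\mM^\circ$ and let $e$ be a basis of $H^0(Y,E)$, written as a row. Let $e^{(i)}$ be the basis of $H^0(Y,E_i(W))$ with the same value at $\infty$, and write $e^{(i)}=e^{(i-1)}A_i(z)$. By (i) and (ii), $(z-z_i)A_i(z)$ is a polynomial matrix. Since $A_i(\infty)=I$,
$$A_i(z)=\frac{z-z_iB_i}{z-z_i}$$
for a constant matrix $B_i$. The cokernel of $z-z_iB_i$ on $R[z]^r$ is $R^r$, with $z$ acting as $z_iB_i$. It is also the sum of the quotients in (i) and (ii) for the index $i$. By Lemma \ref{dict}, $B_i\in C_i$.

As $\sigma e$ is a basis of $H^0(Y,\sigma E)$, we have $\sigma e=e^{(m)}B_{m+1}$ for a constant matrix $B_{m+1}$. Thus $\sigma e=eA(z)$ with $A$ as in \eqref{A}, and $\sigma^\ell=1$ is equation \eqref{flat}. The operator $\sigma$ acts by $A(\infty)$ and $A(0)$ on the two fixed fibres. Hence $B_{m+1}\in C_{m+1}$ and $B_0:=A(0)^{-1}\in C_0$. Finally $A(0)=B_1\cdots B_{m+1}$, so we have a solution of (2).

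Conversely, given a solution, put $E=\mo^r$ and $(\sigma u)(z)=A(z)u(qz)$. Then $\sigma^\ell=1$. Over $x_j$ every factor of \eqref{A} except the $j$th is regular and invertible, so (i) and (ii) hold. Lemma \ref{dict} gives a parabolic bundle $W$, which lies in $\mM$. The columns of the product of the first $i$ factors of \eqref{A} trivialize $E_i(W)$, so $W\in\mM^\circ$. The two constructions are inverse to each other.

This proves the equivalence, and also smoothness and irreducibility. The dimension follows from \eqref{dim}, because $\dim C_j=2\sum_{a<b}r_{j,a}r_{j,b}$. The scheme of solutions is affine because it is closed in $\prod C_j$.

The bundles whose underlying vector bundle on $X$ is evenly split form a dense open substack of $\mM$, covered by a product of flag varieties. So $\mM^\circ$ has points over $\mathbb{Q}(q,z_1,\dots,z_m)$, and all our constructions are defined over that field. \qed

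\subsection{Gromov--Witten numbers}
For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ let $\omega_I$ be the corresponding Schubert class of $\operatorname{Gr}(r,n)$, of codimension $\sum_a(n-r+a-i_a)$. Take $\ell=n-r\ge2$.

\begin{corollary}
Suppose $d\geq0$ and $\sum_{j=1}^m\operatorname{codim}\omega_{I^j}=r(n-r)+dn$. Then $\langle\omega_{I^1},\dots,\omega_{I^m}\rangle_d\ne0$ if and only if there are diagonalizable $r\times r$ matrices $B_j$, with eigenvalues $q^{a-i^j_a}$ for $1\le a\le r$, such that $B_1\cdots B_m=q^dI$ and \eqref{flat} holds with $B_{m+1}=I$.
\end{corollary}
\begin{proof}
Put $c_j=\operatorname{codim}(\omega_{I^j})/r\ell$. By \cite[Theorem 1.2]{B2}, the Gromov--Witten number is nonzero if and only if there are unitary matrices with product $I$ whose eigenvalues are $e^{-2\pi ic_j}q^{a-i_a^j}$, those of the first matrix being further multiplied by $e^{2\pi id/r}$. We have $\sum_j c_j=1+d/r+d/\ell$. So this is equivalent to the existence of unitary matrices with eigenvalues $q^{a-i_a^j}$ and product $q^dI$. Apply Theorem \ref{main} with $C_0=\{q^{-d}I\}$ and $C_{m+1}=\{I\}$.
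\end{proof}

\subsection{Quantum saturation}
Let $\lambda^1,\dots,\lambda^m$ be partitions with fewer than $r$ rows and at most $\ell$ columns, with $\sum_j|\lambda^j|=kr$ for an integer $k$. Consider the stack of $\SL_r$-bundles $V$ on $X$ with flags $F_j^1\supseteq\dots\supseteq F_j^\ell$ at $x_j$, where $\dim F_j^a$ is the length of the $a$th column of $\lambda^j$. It carries the line bundle
$$\mathcal L=\det R\Gamma(X,V)^{-\ell}\otimes\bigotimes_{j,a}(\det F_j^a)^{-1}.$$
The sections of $\mathcal L^N$ are the conformal blocks of level $N\ell$ and weights $N\lambda^j$, and they vanish at unstable points for $N\geq 1$ (see \cite{Pau}).

Let $E$ be the sheaf of sections of $\pi^*V(-k\infty)$ with at most simple poles at the points $q^az_j$, $1\le a\le\ell$, and polar parts in $F_j^a$. It has degree zero. The bundle $\pi_*\mo_Y(-k-1)$ is a sum of $\ell$ line bundles, and twisting an $\SL_r$-bundle by a line bundle on $X$ does not change its determinant of cohomology. Hence $\det R\Gamma(Y,E(-\infty))^{-1}\cong\mathcal L$. The canonical section $\theta$ of this line bundle is a conformal block, and it is nonzero exactly where $E$ is trivial.

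\begin{corollary}
If $\mathcal L^N$ has a nonzero section for some $N\ge1$, then $\theta\ne0$.
\end{corollary}
\begin{proof}
The general point of the stack is semistable. Let $W$ be obtained from $\pi^*V(-k\infty)$ by allowing poles in $F_j^\ell$ at all points over $x_j$, with filtrations $F_j^a/F_j^\ell$. Then $E(W)=E$, and $W$ is semistable when $V$ is.

The map $V\mapsto W$ forgets only a trivialization of the determinant and a subspace of the weight zero graded piece at each $x_j$. It is therefore smooth, and takes general points to general points. Apply Theorem \ref{split}.
\end{proof}

\section{Relation to earlier work}
The existence of \emph{some} nonzero section of $\mathcal L$ in the last corollary is Belkale's theorem \cite{B2}, which extends that of Knutson and Tao \cite{KT}. Our proof does not use it. For recent work on bases of these spaces see Fei \cite{Fei}.

The sections produced in \cite{B2}, like the quiver semi-invariants of Derksen and Weyman \cite{DW}, are determinants against a general second object. The formula for general pairs of quiver representations behind this is Schofield's \cite{Sch}. When one object is fixed, Crawley-Boevey \cite{CB1} showed that such a formula survives asymptotically. Theorem \ref{formula} below is an exact formula with one object fixed, namely a direct image under $\pi$ with its coordinate flags. The first order relation of Section \ref{tangent} and the passage to a quotient in Section \ref{proof} follow the pattern of \cite{Sch,B2}. The new step is Section \ref{technical}.

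The description of difference operators by modifications of bundles, and the factorization of $A(z)$ through intermediate bundles, are familiar from the work of Borodin \cite{Bor} and Arinkin and Borodin \cite{AB}. The section $\theta$ is an analogue of the tau function whose zeros form Malgrange's divisor \cite{Mal}.

Outside type $A$, classical saturation for $\operatorname{Spin}(2n)$ has recently been proved by path methods \cite{OAI}.

\section{Tangent spaces}\label{tangent}
For a parabolic bundle $W$ with $E=E(W)$, put
$$S(W)=H^0(Y,E(-\infty)),\qquad T(W)=H^0(Y,E^\vee(-0)),$$
where $(-p)$ denotes sections vanishing at $p$. The form $dz/z$ identifies $K_Y$ with $\mo(-0-\infty)$. So $T(W)$ is dual to $H^1(Y,E(-\infty))$, and
\begin{equation}\label{RR}
\dim S(W)-\dim T(W)=d(W).
\end{equation}

\begin{definition}
$W$ is \emph{steady} if $\dim S$, or equivalently $\dim T$, is constant in a neighbourhood of $W$ in $\mM$.
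\end{definition}
Steady bundles form a dense open substack.

\begin{lemma}\label{trace}
Let $R$ be an Artinian local $\C$-algebra, and let $W$ be a family over $R$ whose closed fibre is steady. Let $v\in S(W)$ and $w\in T(W)$, and let $\varphi=v\otimes w$ be the endomorphism $u\mapsto w(u)v$ of $E(W)$. Then
\begin{equation}\label{sum}
\sum_{a=0}^{\ell-1}\sigma^a\varphi\sigma^{-a}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Choose a smooth affine chart $B\to\mM$ through the closed fibre, all of whose points are steady. By Grauert's theorem, $S$ and $T$ form vector bundles on $B$, compatibly with base change.

Suppose first that $R=\C$. A first order deformation of $W$ is given by a cocycle $\xi$ with values in $\send(W)$. Since $\send(W)\subseteq\pi_*\send_{\mo_Y}(E)$, the same cocycle gives the induced deformation of $E$. The section $v$ extends to every such deformation, so $\xi\cup v=0$ in $H^1(Y,E(-\infty))$. Pairing with $w\,dz/z$ shows that the homomorphism
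$$\send(W)\to K_X,\qquad b\mapsto\operatorname{Tr}_{Y/X}\bigl(\tr(b\varphi)\,dz/z\bigr),$$
induces zero on $H^1$. By Serre duality on $X$, the homomorphism itself is zero.

As $b$ and $dz/z$ are invariant, the value of this homomorphism on $b$ is $\tr\bigl(b\sum_a\sigma^a\varphi\sigma^{-a}\bigr)\,dz/z$. The invariant rational endomorphisms span $\operatorname{End}(M)$ over $\C(z)$, so \eqref{sum} follows.

In general, the family over $R$ is pulled back from $B$, since $B\to\mM$ is smooth. The identity \eqref{sum} is bilinear in $v$ and $w$ and holds at every closed point of the reduced scheme $B$. It therefore holds over $B$, and after any base change.
\end{proof}

\section{The main technical result}\label{technical}
\begin{theorem}\label{key}
If $W$ is steady, $v\in S(W)$ and $w\in T(W)$, then $w(\sigma^av)=0$ for every integer $a$.
\end{theorem}
We may assume $v\neq0$ and $w\ne0$. The function $w(v)$ is regular on $Y$ and vanishes at $0$, so it is zero. Thus $\varphi=v\otimes w$ satisfies $\varphi^2=0$, and $1+t\varphi$ is an automorphism of $E=E(W)$ for every $t$. Put
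$$\sigma_t=(1+t\varphi)\sigma .$$
This is an invertible semilinear operator on $M[t]$, with $t$ fixed by $\sigma$.

\begin{proposition}\label{flow}
We have $\sigma_t^\ell=1$.
\end{proposition}
\begin{proof}
We prove that $\sigma_t^\ell\equiv1 \pmod{t^k}$ by induction on $k$. The case $k=1$ is clear. Assume it for $k$, and let $R=\C[t]/(t^k)$.

We have $\sigma_t(E\otimes R)=(1+t\varphi)(\sigma E\otimes R)$, and $1+t\varphi$ is an automorphism of $E\otimes R$. So the pair $(E\otimes R,\sigma_t)$ satisfies (i) and (ii). By Lemma \ref{dict} it comes from a family $W_R$ with closed fibre $W$ and with $E(W_R)=E\otimes R$. In particular $v\in S(W_R)$ and $w\in T(W_R)$. Lemma \ref{trace} gives
$$\sum_{a=0}^{\ell-1}\sigma_t^a\varphi\sigma_t^{-a}\equiv0\pmod{t^k}.$$
Since $\varphi^2=0$, the derivative of $\sigma_t$ is $\varphi\sigma=\varphi\sigma_t$. Hence
$$\frac{d}{dt}\,\sigma_t^\ell=\Bigl(\sum_{a=0}^{\ell-1}\sigma_t^a\varphi\sigma_t^{-a}\Bigr)\sigma_t^\ell\equiv0\pmod{t^k}.$$
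Therefore $\sigma_t^\ell\equiv1\pmod{t^{k+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Write $v_a=\sigma^av$ and $w_a=\sigma^aw$, and put $\varphi_a=\sigma^a\varphi\sigma^{-a}=v_a\otimes w_a$. Then
\begin{equation}\label{power}
\sigma_t^N=(1+t\varphi_0)(1+t\varphi_1)\cdots(1+t\varphi_{N-1})\,\sigma^N .
\end{equation}
By Proposition \ref{flow}, $\sigma_t^N$ depends only on $N$ modulo $\ell$. So it has degree less than $\ell$ in $t$, for every $N\geq0$.

Suppose the theorem is false. By periodicity there is a least $b\ge1$ with $c=w(\sigma^bv)\ne0$. Take $N=(\ell-1)b+1$. The coefficient of $t^\ell$ in the product in \eqref{power} is
$$\sum_{0\le a_1<\dots<a_\ell\le(\ell-1)b}w_{a_1}(v_{a_2})\cdots w_{a_{\ell-1}}(v_{a_\ell})\;v_{a_1}\otimes w_{a_\ell}.$$
Now $w_a(v_{a'})=\sigma^a\bigl(w(\sigma^{a'-a}v)\bigr)$, which vanishes for $0<a'-a<b$. So the only surviving term has $a_i=(i-1)b$ for all $i$. That term is
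$$c\cdot\sigma^b(c)\cdots\sigma^{(\ell-2)b}(c)\;v\otimes w_{(\ell-1)b},$$
and it is nonzero because $\C(z)$ is a field. This contradicts the bound on the degree.
\end{proof}

\section{Proof of Theorem \ref{split}}\label{proof}
\begin{theorem}\label{formula}
If $W$ is steady, then $\dim S(W)=\max_{W'}d(W')$, the maximum being over all parabolic subbundles, including $0$ and $W$.
\end{theorem}
\begin{proof}
By \eqref{exact} and \eqref{RR}, $\dim S(W)\ge\dim S(W')\ge d(W')$ for every $W'$. By \eqref{RR} again, it remains to find a quotient $Q$ of $W$, possibly zero, with $\dim T(W)=-d(Q)$. We use induction on the rank.

If $S(W)=0$, take $Q=W$. Otherwise let $W'\ne0$ be the subbundle whose space of rational sections is spanned over $\C(z)$ by the $\sigma^av$, for $v\in S(W)$ and $a\in\mathbb Z$. Then $S(W')=S(W)$. By Theorem \ref{key}, every element of $T(W)$ vanishes on $E(W')$. Putting $G=W/W'$ and using \eqref{exact}, we obtain
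\begin{equation}\label{TT}
T(W)=T(G).
\end{equation}
If $G=0$, take $Q=0$. So assume $G\neq0$.

We claim that $G$ is steady. Let $G_b$, $b\in B$, be the family over a smooth affine chart of the stack of its type, with $G_{b_0}=G$. Extensions of $G_b$ by $W'$ split locally on $X$. They are classified by $H^1(X,\shom(G_b,W'))$, where $\shom$ is the vector bundle of invariant homomorphisms preserving the filtrations. Top cohomology commutes with base change, so the class of $W$ lifts to a family
$$0\to W'\to W_b\to G_b\to0,\qquad W_{b_0}=W.$$
For $b$ near $b_0$, the bundle $W_b$ is steady and $\dim S(W_b)=\dim S(W)=\dim S(W')$. Hence $S(W_b)=S(W')$, and the subbundle of $W_b$ spanned by the translates of $S(W_b)$ is again $W'$. The argument for \eqref{TT}, applied to $W_b$, gives
$$\dim T(G_b)=\dim T(W_b)=\dim T(W).$$
This proves the claim.

By induction $G$ has a quotient $Q$ with $-d(Q)=\dim T(G)$. By \eqref{TT} it is the required quotient of $W$.
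\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $W$ lie in the dense open substack on which the splitting type of $E(W)$ is constant. For each integer $k$, twisting by $\mo(k\infty)$ is an isomorphism of $\mM$ with the stack of another type, and $E(W(k\infty))=E(W)(k\infty)$. So every $W(k\infty)$ is steady, and Theorem \ref{formula} gives
\begin{align*}
h^0\bigl(Y,E(W)(k-1)\bigr)&=\max_{W'}\bigl(d(W')+k\rk W'\bigr)\\
&=\sum_{u=1}^h\max\bigl(0,\,d(G_u)+k\rk G_u\bigr).
\end{align*}
The second equality holds because the Harder--Narasimhan polygon is the upper convex hull of the points $(\rk W',d(W'))$.

Since $h^0(Y,Z(r,d)(k-1))=\max(0,d+kr)$, the bundle $\bigoplus_uZ(\rk G_u,d(G_u))$ has the same values of $h^0$ for all $k$. These numbers determine a vector bundle on the projective line.
\end{proof}

\section{Some additional remarks}\label{last}
The deduction of Theorem \ref{key} from Proposition \ref{flow} uses that $\varphi$ has rank one. In an orthogonal Lie algebra the minimal nilpotents have rank two, and the corresponding deduction is false, as the following example shows.

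Let $\ell\ge7$. Let $M$ have an invariant basis $e_{-3},\dots,e_3$ over $\C(z)$, and put $v=\sum_az^ae_a$. The translates of $v$ span $M$. Define a symmetric form by $(e_a,e_{-a})=\gamma_{|a|}$, all other pairings being zero. Then
$$(v,\sigma^kv)=\gamma_0+2\sum_{a=1}^3\gamma_a\cos(2\pi ak/\ell).$$
By a Vandermonde argument, there are nonzero $\gamma_0,\dots,\gamma_3$ for which this vanishes for $k=0,1,2$. Then $v,\sigma v,\sigma^2v$ span an isotropic subspace. Put
$$\psi=v\wedge\sigma v,\qquad\varphi=\sigma\psi\sigma^{-1}-\psi=\sigma v\wedge(v+\sigma^2v).$$
The element $\varphi$ is a minimal nilpotent of $\mathfrak{so}(M)$, and
$$(1+t\varphi)\sigma=(1-t\psi)\,\sigma\,(1+t\psi)$$
has order $\ell$ for all $t$. Yet no proper $\sigma$-stable subspace contains the image of $\varphi$. An extension of Theorem \ref{split} to other groups must therefore rule out such examples by other means.

\begin{thebibliography}{99}
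\bibitem{AW} S. Agnihotri and C. Woodward, \emph{Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. 5 (1998).
\bibitem{AB} D. Arinkin and A. Borodin, \emph{Moduli spaces of $d$-connections and difference Painlev\'e equations}, Duke Math. J. 134 (2006).
\bibitem{B1} P. Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. 129 (2001).
\bibitem{B2} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008). Theorem numbers refer to the arXiv version.
\bibitem{Bis} I. Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. 88 (1997).
\bibitem{Bor} A. Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. 160 (2004).
\bibitem{CB1} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996).
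\bibitem{CB2} W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).
\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem{Fei} J. Fei, \emph{Three-point conformal blocks in type $A$ via theta bases and Laurent phenomenon algebras}, arXiv:2612.05264.
\bibitem{Ful} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000).
\bibitem{KM} M. Kapovich and J. Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. 10 (2006).
\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. 12 (1999).
\bibitem{Mal} B. Malgrange, \emph{Sur les d\'eformations isomonodromiques I}, Progr. Math. 37, Birkh\"auser, 1983.
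\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980).
\bibitem{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.
\bibitem{Pau} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. 84 (1996).
\bibitem{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{Sim} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).
\end{thebibliography}
\end{document}
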